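# Short Range Ising Spin Glasses: universal critical exponents on diamond lattices with a large scaling factor

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the critical exponents $\beta$ and $\nu$ of the Ising spin glass exist and are universal on diamond hierarchical lattices of any graph fractal dimension $d_f\ge3$, once the scaling factor $b$ is large. The result covers the Gaussian, uniform, exponential and bimodal distributions of couplings. Each has a single critical temperature, at which the renormalization flow converges to a common fixed-point distribution. The exponents are given, asymptotically in $b$, by explicit series. For fixed $d_f>3$ the exponent $\beta$ tends to the mean-field value 1, while for $d_f=3$ it tends to a constant close to 0.96. For continuous distributions the critical temperature is governed by the density of couplings at zero rather than by the kurtosis.

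---

In this work we give a rigorous determination of the order-parameter exponent $\beta$ and the correlation-length exponent $\nu$ of the Ising spin glass on a family of diamond hierarchical lattices (DHL). Nogueira, Coutinho, Nobre and Curado [1] estimated these exponents numerically for scaling factor 2. They found values of $\beta$ that varied with the distribution of couplings, and attributed this to the first generations of the lattice. We show that, in each dimension $d_f\ge3$ and for all but finitely many scaling factors, the exponents are exactly the same for their four distributions.

The DHL of generation 0 is one bond. Generation $N$ consists of $p$ parallel chains, each made of $b$ copies of generation $N-1$, so that $d_f=1+\ln p/\ln b$. The Hamiltonian is
$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j ,\tag{1}$$
with independent, identically distributed couplings. Starting from $K=J/T$, the effective coupling between the end sites obeys the exact recursion
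$$\tanh Y=\prod_{j=1}^b\tanh K_j,\qquad K'=\sum_{i=1}^pY_i .\tag{2}$$
We write $\mu_n$ for the law of $K$ at generation $n$ and $\rho_n$ for the corresponding law of $Y$. Thus $\mu_{n+1}=\rho_n^{*p}$.

As in Ref. [1], the Edwards-Anderson (EA) order parameter is averaged over the $M=b^N+1$ sites of a shortest path between the end sites. With both end spins fixed to $+1$,
$$q_N=\frac1M\sum_{i=1}^M\mathbb E\langle\sigma_i\rangle^2 .\tag{3}$$
We let $q$ stand for either $\liminf q_N$ or $\limsup q_N$. The correlation length is defined by $1/\xi=-\lim b^{-N}\ln\mathbb E\tanh^2K$, with $K$ of law $\mu_N$.

We call a distribution *admissible* in two cases:

- it is bimodal, $J=\pm1$;
- it is symmetric, has a bounded density $g$ that is continuous and positive at 0, and satisfies $\mathbb Ee^{\theta|J|}<\infty$ for some $\theta>0$.

The second case includes the Gaussian, uniform and exponential distributions.

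To state the result, put $h_0=0$, $h_l=1+\frac13+\dots+\frac1{2l-1}$, $\mathcal L(x)=\coth x-1/x$, and
$$V(\gamma)=\sum_{l\ge1}\frac{h_l}{l}e^{-\gamma h_l},\qquad \lambda_0(\gamma)=-\frac{\gamma V'(\gamma)}{2V(\gamma)},\tag{4}$$
$$\Lambda_0(\gamma)=1-\sum_{i\ge0}(2i+1)\big(e^{-\gamma h_i}-e^{-\gamma h_{i+1}}\big)\,\mathcal L\Big(\frac{\gamma}{4i+2}\Big).\tag{5}$$
For $p\ge b^2$, let $\gamma_*$ be the root, shown below to be unique, of
$$\gamma^2V(\gamma)=\frac{2b^2}{\pi p}.\tag{6}$$

**Theorem.** *Fix $D\ge3$ and a finite family of admissible distributions. There is $b_0$ such that every DHL with $b\ge b_0$ and $3\le d_f\le D$ has a nontrivial fixed-point distribution $\mu_*$ and constants $\lambda>1$, $0<\Lambda<1$, common to the whole family, with the following properties.*

*(i) Each distribution has a critical temperature $T_c\in(0,\infty)$. For $T>T_c$, $\mu_n\to\delta_0$. At $T_c$, $\mu_n\to\mu_*$. For $T<T_c$, $|K|\to\infty$ in probability. Moreover $q>0$ exactly when $T<T_c$.*

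*(ii) With $\nu=\ln b/\ln\lambda$ and $\beta=\ln(1/\Lambda)/\ln\lambda$,*
$$\lim_{T\uparrow T_c}\frac{\ln q}{\ln(T_c-T)}=\beta,\qquad \lim_{T\downarrow T_c}\frac{\ln\xi}{\ln(T-T_c)}=-\nu,\qquad \lim_{N\to\infty}\frac{\ln q_N(T_c)}{\ln M}=-\frac\beta\nu .\tag{7}$$

*(iii) As $b\to\infty$, uniformly in $p$, we have $\lambda\sim\lambda_0(\gamma_*)$ and $\Lambda\sim\Lambda_0(\gamma_*)$. Also $T_c\sim\gamma_*/(2bg(0))$ in the continuous case, and $T_c\sim2/\ln b$ in the bimodal case.*

Table I displays the consequences for $d_f=3$ and 4.

The authors of Ref. [1] later gave numerical evidence of universality for $b=2$, $d_f=3$ [2]. Earlier analytic work on the critical point concerns $b=2$ and very large $p$, that is, very high dimension. In that regime Gardner studied the exponents [3], Collet and Eckmann constructed a critical fixed point [4], and Kamphorst constructed a mixed ferromagnetic and spin-glass one [5]. Pei recently proved low-temperature order for $b=2$ with few branches and couplings having a density, without treating the exponents [6]. We know of no published proof that $\beta$ and $\nu$ exist, or are universal, in dimension 3 or 4. The bound $d_f\ge3$ is natural here: Okuyama and Ohzeki showed that for bimodal couplings and large $b$, order can be absent at dimensions arbitrarily close to 3 [7].

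Several ideas are borrowed. Projecting the flow onto Gaussians is the approximation of Southern and Young [8], which we control when $b$ is large. The use of a local limit theorem, and of a sum over nested cells in the ordered phase, goes back to Ref. [4]; we use the two-replica form of Ref. [6]. Long chains were treated at zero temperature by extreme-value statistics in Ref. [9]. Our formula for $q_N$ rests on the same decimation as the local magnetization recursion of Ref. [10].

We now turn to the proof. All laws are symmetric and $b$ is large. The constants $C,c>0$ depend only on $D$ and the family. We write
$$t=\tanh K,\quad m_l=\mathbb Et^{2l},\quad s^2=\mathbb EY^2,\quad v=ps^2,\quad \varphi(k)=\mathbb E\cos kY .$$
Then $\mathbb E\tanh^{2l}Y=m_l^b$, and $s^2=\sum_l(h_l/l)m_l^b$ by the power series of $\operatorname{artanh}^2$. Every chain satisfies
$$|Y|\le\min_j|K_j|,\qquad e^{-2|Y|}\le\sum_je^{-2|K_j|}.\tag{8}$$

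Fix a small $\eta\in(0,1/20]$. We call $\mu$ *$(f,\ell)$-flat* if, for intervals $I$,
$$\begin{aligned}&\big|\mu(I)-f|I|\big|\le f(|I|/100+\ell)\quad\text{when } I\subset[-\eta/f,\eta/f],\\ &\mu(I)\le f(|I|+\ell)/\eta\quad\text{for all } I,\qquad \mathbb Ee^{\eta f|K|}\le2 .\end{aligned}\tag{9}$$
Here $f$ is the density near the origin and $\ell$ is a resolution, which may always be enlarged. The *scale* of $\mu$ is $L=1/(bf)$.

For a continuous distribution, $\mu_0$ is flat with $f=g(0)T$ and $\ell=0$. For the bimodal one, $\mu_1$ is the law of $y$ times a sum of $p$ random signs, where $\tanh y=\tanh^b(1/T)$. By the de Moivre-Laplace theorem it is flat with $f=1/(y\sqrt{2\pi p})$ and $\ell=2.02y\le0.81L$. In both cases this *initial flat law* is a dilation of a fixed law. Its scale is a smooth function of $T$, with negative derivative and range $(0,\infty)$.

Let $L_0$ and $A>D$ be large constants, chosen below. A flat law is called

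- *strong* if $L\ge L_0$ and $200\le\ell\le0.9L$;
- *moderate* if $1/(A\ln b)\le L\le L_0$ and $\ell\le L_0$.

In either case,
$$\mathbb P(|K|>x)\le e^{-cf(x-\ell)},\tag{10}$$
with $c$ depending only on $\eta$. For $x\le\eta/f$ this follows from the first condition in (9). For larger $x$ it follows from monotonicity and the third condition.

**Lemma 1.** *Suppose that, for some constants $a,B>0$,*
$$\mathbb E[Y^4e^{4a|Y|}]\le Bs^2,\qquad s^2\le B,\qquad v\ge b.\tag{11}$$
*Take $k_0=k_0(a,B)\le a$ so small that $\frac12\le\varphi\le e^{-s^2k^2/4}$ on $[0,k_0]$. Suppose also that, for some $\Xi\ge k_0$,*
$$|\varphi|\le1-\sqrt b/p\ \text{ on }[k_0,\Xi],\qquad \int_0^\Xi\varphi^2\,dk\le e^{\ln^2b}.\tag{12}$$
*Then*
$$\varphi^j=e^{-vk^2/2}+O(k^2e^{-vk^2/8})\qquad(|k|\le k_0,\ j=p-1,p),\tag{13}$$
$$\int_{-\Xi}^{\Xi}|\varphi^p-e^{-vk^2/2}|\,dk\le Cv^{-3/2},\tag{14}$$
*and $\rho^{*p}$ is flat with $f=(2\pi v)^{-1/2}$ and $\ell=1.001\cdot2\pi/\Xi$.*

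*Proof.* The expansion $\ln\varphi=-s^2k^2/2+O(s^2k^4)$ gives (13). On $[k_0,\Xi]$ we have $|\varphi|^p\le e^{-\sqrt b/2}\varphi^2$. Since $v\le Bb^D$, (14) follows.

We use Selberg's functions [11]. For each bounded interval $I$ there are continuous integrable $S_-\le1_I\le S_+$, with Fourier transforms supported in $[-\Xi,\Xi]$ and $\int|S_\pm-1_I|=2\pi/\Xi$. Let $\mathcal N_v$ be the centered Gaussian law of variance $v$. Integrating $S_\pm$ and using (14),
$$|\rho^{*p}(I)-\mathcal N_v(I)|\le 2\pi f/\Xi+Cv^{-3/2}(|I|+2\pi/\Xi).$$
This gives the first two conditions in (9). By (11), $\mathbb E\cosh(K'/\sqrt v)\le e$, and Jensen's inequality gives the third. ∎

Accordingly, we assign to $\rho$ the scale $L(\rho)=\sqrt{2\pi v}/b$.

**Lemma 2.** *For $L_0$ large, one step of (2) maps a strong law to a strong law with $L'\ge1.09L$ and $\ell'=1.06\ell$.*

*Proof.* Consider a chain of $b$ or $b-1$ bonds, and put $z=xL+\sqrt{L_0}$ with $x$ in a bounded range. All bonds exceed $z$ in modulus with probability at least $(1-f(2.02z+\ell))^b$. Given this event, the mean of $e^{2xL}\sum_je^{-2|K_j|}$ is at most $Ce^{-2\sqrt{L_0}}$, by the second condition in (9). Markov's inequality and (8) give, for $L_0$ and $b$ large,
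$$\mathbb P(|Y|>xL)\ge0.99\,e^{-2.02x-0.9}.\tag{15}$$
Integrating against $2x\,dx$ on $[0,10]$ gives $s^2\ge0.19L^2$. Since $p\ge b^2$, we get $L(\rho)\ge\sqrt{0.38\pi}\,L\ge1.09L$. By (8) and (10), the variable $Y/L$ satisfies (11), with constants depending only on $\eta$.

Put $\Xi=2\pi/(1.05\ell)$ and $x_1=4\pi/k_0$, and let $k_0/L\le k\le\Xi$. Let $G$ be the set of $x\in[0,x_1L]$ for which $kx$ is at distance at least $0.03$ from $2\pi\mathbb Z$. It contains disjoint intervals of total length at least $cL$, each longer than $1.039\ell$. By (9), $\mathbb P(|K_1|\in G)\ge c/b$.

By (15), with probability at least $c$ the other $b-1$ bonds have a series coupling exceeding $x_1L$ in modulus. On both events, $0\le|K_1|-|Y|\le\frac12\ln2$. As $\ell\ge200$, this shifts the phase by less than $0.015$. Hence $1-\varphi(k)\ge c/b$. Replacing $2\pi\mathbb Z$ by $\pi+2\pi\mathbb Z$ gives $1+\varphi(k)\ge c/b$.

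By (8), $|Y|$ is within $\frac12\ln b$ of some $|K_j|$. Thus any chain of between 1 and $b$ bonds satisfies
$$\mathbb P(Y\in I)\le C(|I|+\ell+\ln b)/L.\tag{16}$$
The Fejér kernel gives $\int_0^\Xi\varphi^2\le C\Xi\sup_{|I|=1/\Xi}\rho(I)\le C(\ln b)/L$. So $Y/L$ satisfies (12) with cutoff $L\Xi$, and Lemma 1 finishes the proof. ∎

From now on $\Xi=e^{\ln^2b}$. The next lemma produces smoothness up to this frequency even when the couplings lie on a lattice. A bond with $|K|\approx\frac12\ln k$ changes $Y$ by about $1/k$, and this destroys coherence at frequency $k$.

**Lemma 3.** *There are constants $0<a\le1/(4L_0)$ and $B$ such that every moderate law satisfies*
$$m_1\ge\tfrac12,\qquad (m_l/m_1)^{b-1}\le Cl^{-4a},\qquad m_1^b\le s^2\le Cm_1^b .\tag{17}$$
*If also $L(\rho)\ge1/(A\ln b)$, then $\rho$ satisfies (11) and (12).*

We call $\rho$ *regular* if it satisfies (11) and (12) with these constants and $L(\rho)\ge1/(A\ln b)$.

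*Proof.* By (9), $1-m_1\le Cf$. For $2\le l\le e^{2\eta/f}$ we have $t^2-t^{2l}\ge c$ on $1\le|K|\le\frac12\ln l$. Hence $m_1-m_l\ge cf(\ln l-C)$.

For larger $l$, combine monotonicity in $l$ with $m_l\le2l^{-\eta f/2}$. This last bound follows from $t^{2l}\le\exp(-4le^{-2|K|})$ and (9). So $m_l/m_1\le e^{-cf(\ln l-C)}$ for all $l$, and $bf\ge1/L_0$ gives (17). The inequality $Y^4e^{4a|Y|}\le C\sum_ll^{3a-1}\tanh^{2l}Y$ then gives (11).

For (12), let $k_0\le k\le\Xi$. Condition on $\tau=\prod_{j\ge2}|t_j|$, and assume $\tau\le1-1/\Xi$. Put
$$\theta(x)=k[\operatorname{artanh}\tau-\operatorname{artanh}(\tau\tanh x)],\qquad z=\frac{k\tau}{1-\tau^2},\qquad x_0=\tfrac12\ln(1+2z).$$
For $x\ge x_0$ we have $1-\tau^2\tanh^2x\le(1+2/k_0)(1-\tau^2)$. The mean value theorem therefore gives
$$\frac{ze^{-2x}}{1+2/k_0}\le\theta(x)\le2ze^{-2x}\le1 .$$
Since $x_0\le\ln^2b+1$, (9) shows that $|K_1|\in[x_0,x_0+2L_0]$ with probability at least $c/b$. It also shows that $|K_1|\ge x_0+C$ with probability at least $\frac12$. For $C$ large, the values of $\theta$ on these two sets differ by an amount between $cz/(1+2z)$ and 1. Taking two independent copies of $K_1$, we get
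$$1-|\mathbb Ee^{i\theta(|K_1|)}|^2\ge c\tau^2/b .$$
By (17), $\mathbb E[\tau^2;\tau\le1-1/\Xi]\ge m_1^{b-1}-Cm_{\lfloor\Xi\rfloor}^{b-1}\ge cs^2$. Hence $p(1-|\varphi(k)|)\ge cv/b\ge\sqrt b$. The second condition in (12) is automatic. ∎

**Lemma 4.** *A law with $m_1^b\le1/(2p)$ flows to $\delta_0$. For $A$ large, this inequality holds for $\rho^{*p}$ whenever $L(\rho)\le1/(A\ln b)$. It also holds for the initial flat law whenever $L\le1/(A\ln b)$.*

*Proof.* The Fourier transform of $\operatorname{sech}^2$ gives, for $\rho^{*p}$,
$$1-m_1=\int_0^\infty\varphi(k)^p\frac{k\,dk}{\sinh(\pi k/2)}.$$
Since $1-\varphi^p\le p(1-\varphi)$, one step of (2) gives $m_1'\le pm_1^b$. This proves the first claim, because $p2^{1-b}<\frac12$.

If $L(\rho)\le1/(A\ln b)$, then $s\le1/(A\ln b)$, so $\varphi\ge0$ for $k\le A\ln b$. Also $\varphi^p\ge\frac12$ for $k\le\min(1,v^{-1/2})$. Hence $1-m_1\ge c_1A(\ln b)/b$, with an absolute constant $c_1$. For the initial flat law the same bound follows from (9) at $L=1/(A\ln b)$, and by monotonicity for smaller $L$. It remains to take $c_1A>D$. ∎

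We can now reduce the flow to one dimension. Let $\rho$ be regular with $L(\rho)\le L_0$, and put $\gamma=2/L(\rho)=2bf$. By Lemma 1, $\rho^{*p}$ is moderate; let $m_l$ be its moments.

The function $\chi_l=1-\tanh^{2l}x$ has integral $2h_l$, and $\int x^2\chi_l\le Ch_l^3$. On the strip $|\operatorname{Im}x|\le\pi/4$ it is bounded by $\min(2,Cle^{-2|\operatorname{Re}x|})$. Shifting the contour gives $|\hat\chi_l(k)|\le Ch_le^{-\pi|k|/4}$. By (14), $1-m_l=2fh_l+O(h_l^3v^{-3/2})$, and so
$$m_l^j=e^{-\gamma h_lj/b}\big(1+O(b^{-0.9})\big)\qquad(h_l\le\ln^2b,\ 0\le j\le b).\tag{18}$$
For the remaining $l$, both $m_l^{b-1}$ and $e^{-\gamma h_l}$ are at most $Ce^{-\gamma}l^{-4a}$. Their contribution is smaller than any power of $b$. Therefore
$$\frac{v'}{v}=\frac{\pi p}{2b^2}\,\gamma^2V(\gamma)\big(1+O(b^{-0.9})\big).\tag{19}$$

Comparing the $l$-th term of $V$ with $2\int_{h_l}^{h_{l+1}}xe^{-\gamma x}dx$ gives $\gamma^2V\ge2(1+\gamma)e^{-\gamma}$. For $\gamma\le2.1$ this exceeds $0.75>2/\pi$. For $\gamma\ge2.1$,
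$$\frac{d\ln(\gamma^2V)}{d\ln\gamma}\le2-\gamma\le-0.1 .$$
So (6) has a unique root, and $2.1<\gamma_*\le D\ln b$. Also $\lambda_0(\gamma_*)\ge\gamma_*/2>1.05$.

Put $v_0=2b^2/(\pi\gamma_*^2)=pV(\gamma_*)$. Let $\mathcal W$ be the convex set of regular laws with $|\ln(v/v_0)|\le b^{-1/2}$. On the boundary of this window and outside it, (19) moves $\ln(v/v_0)$ away from zero by at least $cb^{-1/2}$ per step. An orbit above the window therefore becomes strong. An orbit below it flows to $\delta_0$, by Lemma 4. The number of steps needed to leave the moderate range is bounded in terms of $b$.

Inside $\mathcal W$ we linearize the map $R:\rho_n\mapsto\rho_{n+1}$. Describe a perturbation $\delta$ by its moments $\delta_l=\int\tanh^{2l}Y\,d\delta$, and set
$$\|\delta\|=\frac p{v_0}\Big(\sum_ll^{2a-1}\delta_l^2\Big)^{1/2},\qquad X(\delta)=\frac p{v_0}\sum_l\frac{h_l}l\delta_l .$$
Thus $X$ is the change of $v/v_0$, and $|X(\delta)|\le C\|\delta\|$. Let $e_l=\frac12\gamma_*h_le^{-\gamma_*h_l}$. Then $X(e)=\lambda_0(\gamma_*)$ and $\|e\|\le C\ln b$.

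**Lemma 5.** *On $\mathcal W$ the derivative $DR(\rho)$ depends continuously on $\rho$ in operator norm, and*
$$DR(\rho)\delta=X(\delta)e+\mathcal E_\rho\delta,\qquad\|\mathcal E_\rho\|\le b^{-1/3}.\tag{20}$$

*Proof.* Put $\omega(k)=1/(k\sinh(\pi k/2))$. From $\ln\cosh x=\int_0^\infty(1-\cos kx)\,\omega\,dk$ we obtain
$$\int_0^\infty(1-\cos kx)(1-\cos ky)\,\omega\,dk=\sum_l\frac{(\tanh x\tanh y)^{2l}}{2l}.$$
Expand $1-\cos(k\operatorname{artanh}t)=\sum_lP_l(k)t^{2l}$. The $P_l$, which are Meixner-Pollaczek polynomials up to normalization, thus form an orthogonal basis of $L^2(\omega)$. A perturbation has Fourier transform $\hat\delta=-\sum_l\delta_lP_l$, and
$$|\delta|_0^2:=\sum_l\frac{\delta_l^2}{2l}=\int_0^\infty\hat\delta^2\omega\,dk .$$

Cauchy's estimate on $|t|=1-1/(2l)$ gives $|P_l(k)|\le8\exp(\pi k/4-k/(4l))$. Use this for $l\le\sqrt z$, and orthogonality for $l>\sqrt z$. For every $z\ge1$ the result is
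$$\Big(\int_z^\infty\hat\delta^2\omega\,dk\Big)^{1/2}\le Cz^{-a/2}\,\frac{v_0}p\|\delta\| .\tag{21}$$
For $k\le a$, comparison with the coefficients of $\cosh(a\operatorname{artanh}t)$ gives $P_l(k)=k^2h_l/(2l)+O(k^4l^{a/2-1})$. By Cauchy-Schwarz,
$$p\hat\delta(k)=-\tfrac12v_0X(\delta)k^2+O(v_0k^4\|\delta\|).$$

Now $DR=\mathcal S\mathcal P$. Here $\mathcal P$ multiplies $\hat\delta$ by $p\varphi^{p-1}$, and $\mathcal S$ multiplies the $l$-th moment by $bm_l^{b-1}$. Let $F=v_0\,\partial_v\mathcal N_v$ and $\Delta=\mathcal P\delta-X(\delta)F$.

For $k\le k_0$, (13) gives $\hat\Delta=O(k^2e^{-vk^2/10}\|\delta\|)$. The range $[k_0,\Xi]$ is negligible by (12), and the range $k>\Xi$ by (21). Since $\omega\le Ck^{-2}$, we get $|\Delta|_0\le Cv^{-3/4}\|\delta\|$. By (17) and $pm_1^b\le v'\le2v_0$,
$$\|\mathcal S\Delta\|\le Cb|\Delta|_0\le Cb^{-1/2}(\ln b)^{3/2}\|\delta\| .$$

Differentiating the Gaussian density gives $F_l=(v_0/v)\big(fh_l+O(h_l^3v^{-3/2})\big)$ and $|F_l|\le Cfh_l$. With (17), (18) and $|\gamma-\gamma_*|\le Cb^{-1/2}\ln b$, this yields $\|\mathcal SF-e\|\le Cb^{-1/2}\ln^4b$. This proves (20).

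Finally, $\mathcal P$ is continuous in $\rho$ by (21) and locally uniform convergence of $\varphi$. The operator $\mathcal S$ is continuous by (17) and convergence of each $m_l$. ∎

Since $\mathcal W$ is convex, (20) also applies to differences: $\delta=\rho-\tilde\rho$ is sent to $\delta'=R\rho-R\tilde\rho$ by an average of derivatives. Consider the cone $\|\delta\|\le(\ln b)^2|X(\delta)|$. Equation (20) gives two alternatives.

- If $\delta\ne0$ lies in the cone, so does $\delta'$, and $1.04\le X(\delta')/X(\delta)\le C\ln b$.
- If $\delta$ lies outside the cone, then $\|\delta'\|\le\frac12\|\delta\|$.

Hence two orbits that stay in $\mathcal W$ forever approach each other geometrically.

Now vary the scale $L$ of the initial flat law. The variance $v$ of its series law increases strictly with $L$. It is below the window at $L=1/(A\ln b)$, by Lemma 4 and (17). It is above the window at $L=L_0$, by Lemma 2.

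In between, $\dot m_l=\partial m_l/\partial\ln L=\mathbb E[K\partial_Kt^{2l}]$ satisfies $0\le\dot m_l\le Cfh_l$ and $\dot m_1\ge cf$, by (9). With (17), this gives $\|\dot\rho\|\le CX(\dot\rho)$. So two members of the family in $\mathcal W$ differ by an element of the cone, with $X$ comparable to the difference of their scales.

By induction, the values of $L$ whose first $n$ iterates lie in $\mathcal W$ form a closed interval, which the last variance maps increasingly onto the window. These intervals shrink geometrically to a single point, which defines $T_c$. For $T<T_c$ the orbit exits upwards, and for $T>T_c$ it exits downwards.

Comparing the critical orbit with its shift shows that it converges to a fixed point $\rho_*$. The limit lies in $\mathcal W$, because (11) gives tightness and convergence of $s^2$. Comparing two critical orbits shows that $\rho_*$ is the same for all the distributions. We put $\mu_*=\rho_*^{*p}$. This proves the statements on $\mu_n$ in (i). By (19), $\rho_*$ has $\ln(v/v_0)=O(b^{-0.9})$, so it lies well inside the window.

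Write $\mathcal E=\mathcal E_{\rho_*}$. The scalar equation $\lambda=X((1-\mathcal E/\lambda)^{-1}e)$ has a solution $\lambda=\lambda_0(\gamma_*)+o(1)$. The functional $\psi=X\circ(1-\mathcal E/\lambda)^{-1}$ satisfies $\psi\circ DR(\rho_*)=\lambda\psi$, and it is comparable to $X$ on the cone.

Let $n(T)$ be the exit time from $\mathcal W$, and let $\delta^{(n)}=\rho_n(T)-\rho_n(T_c)$. At entry, $|\psi(\delta^{(n)})|$ is comparable to $|T-T_c|$. At exit it lies between two positive constants depending on $b$. Before exit, $\|\delta^{(n)}\|\le C(\ln b)^2\,1.04^{\,n-n(T)}$.

Thus, for any neighbourhood of $\rho_*$, both orbits lie in it at all but a number of steps bounded independently of $T$. If the neighbourhood is small, Lemma 5 makes $\psi(\delta^{(n+1)})/\psi(\delta^{(n)})$ as close to $\lambda$ as we wish at those steps. Therefore
$$n(T)\sim\frac{\ln(1/|T-T_c|)}{\ln\lambda}\qquad(T\to T_c).\tag{22}$$

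For the correlation length, put $c_n=m_1(\mu_n)$. Then $\frac12c_n^b\le c_{n+1}\le pc_n^b$. The lower bound holds because $|K'|\ge|Y_1|$ with conditional probability at least $\frac12$. So $\xi$ exists, and for every $n$,
$$-\ln c_n-\frac{\ln p}{b-1}\le\frac{b^n}{\xi}\le-\ln c_n+\frac{\ln2}{b-1}.$$
For $T$ slightly above $T_c$, we have $c_n\ge\frac12$ at $n=n(T)$, and $c_n\le\frac12$ a bounded number of steps later. Hence $\xi$ is comparable to $b^{n(T)}$, and (22) gives the exponent $\nu$.

We next treat the EA order parameter. Choose a bond of the path uniformly at random. Let $\sigma_n,\sigma_n'$ be the end spins of the generation-$n$ cell containing it, and put $Q_N=\mathbb E\langle\sigma_0\rangle^2$. By reflection symmetry, $Mq_N=b^NQ_N+1$. Also $b^{-N}\le Q_N\le1$, so $Q_N\le q_N\le2Q_N$.

The generation-$n$ cell occupies a uniformly random position $j$ in its chain. Let $K_n^-$ and $K_n^+$ be the series couplings of the $j-1$ cells on its left and the $b-j$ cells on its right. An empty segment has coupling $+\infty$. Let $H_{n+1}$ be the total coupling of the other $p-1$ chains, and let $H_0$ be the coupling of the chosen bond. The pairs $(K_n^-,K_n^+)$ and the $H_n$ are all independent. Summing out the other spins leaves the weight
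$$\exp\sum_{n<N}\big(H_n\sigma_n\sigma_n'+K_n^-\sigma_n\sigma_{n+1}+K_n^+\sigma_n'\sigma_{n+1}'\big).$$

The products $\varepsilon_n=\sigma_n\sigma_n'$ form an Ising chain with $\varepsilon_N=1$. Its fields are the $H_n$, and its couplings $\Gamma_n$ satisfy $\tanh\Gamma_n=\tanh K_n^-\tanh K_n^+$. If $\mathcal G$ denotes its Gibbs measure, then
$$\langle\sigma_0\rangle=\sum_\varepsilon\mathcal G(\varepsilon)\prod_{n<N}\tanh(K_n^-+\varepsilon_n\varepsilon_{n+1}K_n^+).$$
Exchanging $K_n^-$ and $K_n^+$ preserves both $\mathcal G$ and the law of the disorder. It multiplies the $n$-th factor by $\varepsilon_n\varepsilon_{n+1}$. So the cross terms in the square have mean zero. By the sign symmetry of the couplings, the $2^N$ diagonal terms have equal means. With $w_n=\tanh^2(K_n^-+K_n^+)$,
$$Q_N=2^N\,\mathbb E\Big[\mathcal G(\varepsilon\equiv1)^2\prod_{n<N}w_n\Big].\tag{23}$$

For $n_1<n_2$, define
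$$Z(n_1,n_2)=2^{n_2-n_1}\,\mathbb E\Big[\mathcal G\big(\varepsilon_n=1\text{ for }n_1<n<n_2\,\big|\,\varepsilon_{n_1}=\varepsilon_{n_2}=1\big)^2\prod_{n_1\le n<n_2}w_n\Big],$$
and put $Z(n,n)=1$. The Markov property of the chain gives
$$Z(n_1,n_3)=Z(n_1,n_2)Z(n_2,n_3)\,\tilde{\mathbb E}\,\Theta(H_{n_2}+Y^-+Y^+)^2,\tag{24}$$
where $\Theta(x)=(1+\tanh x)/2$. The fields $Y^\mp$ exerted by the two blocks satisfy $|Y^-|\le|\Gamma_{n_2-1}|$ and $|Y^+|\le|\Gamma_{n_2}|$. Under $\tilde{\mathbb E}$, each block is weighted by its own integrand, while $H_{n_2}$ remains independent with its original law.

In the same way, $Q_N\le Z(0,N)\le\prod_n2\mathbb Ew_n$. For $T>T_c$ we have $\mathbb Ew_n\to2/b$, so $q=0$.

**Lemma 6.** *For $T\le T_c$, or along the stationary orbit, the last factor in (24) is $\frac12+o(1)$ as $b\to\infty$, uniformly in $2\le n_1<n_2<n_3$. Moreover, $Q_N=(\frac12+o(1))Q_2Z(2,N)$.*

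*Proof.* For $n\ge1$, the law $\mu_n$ is moderate or strong, with some scale $L_n$, and $L_n\le\max(L_0,L_{n+1})$. Put $C_n=(1+L_n)\ln^2b$. By (8) and (10), $\mathbb P(|\Gamma_n|>C_n)\le e^{-c\ln^2b}$.

For $n\ge2$, (13) shows that $H_n$ is asymptotically Gaussian, with width of order $bL_n\gg C_{n-1}+C_n$. Hence $\mathbb E\,\Theta(H_n+y)^2=\frac12+o(1)$, uniformly for $|y|\le C_{n-1}+C_n$.

It remains to bound the weighted tails, which we do by induction on $n_3-n_1$. Write $n=n_2-1$. The position $j=1$ gives $w_n=1$, so $\mathbb Ew_n\ge1/b$. The induction hypothesis then gives $Z(n_1,n_2)\ge\frac2{3b}Z(n_1,n)$. The integrand of $Z(n_1,n_2)$ is at most twice that of $Z(n_1,n)$, and the latter is independent of $\Gamma_n$. Therefore
$$\tilde{\mathbb P}(|\Gamma_n|>C_n)\le3b\,e^{-c\ln^2b}=o(1).$$
The right block is treated in the same way. For $Q_N$, split at level 2. The left integrand is then at most 4, and its mean is $Q_2\ge b^{-2}$, so the same argument applies. ∎

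Along the stationary orbit, write $z_n=Z(0,n)$. Then $\frac13z_nz_{n'}\le z_{n+n'}\le z_nz_{n'}$. By Fekete's lemma, $\Lambda=\lim z_n^{1/n}$ exists and $\Lambda^n\le z_n\le3\Lambda^n$. Iterating Lemma 6 gives $\Lambda=(1+o(1))\mathbb Ew$.

To evaluate this, put $\tau_\pm=\tanh K^\pm$, so that $1-w=(1-\tau_-^2)(1-\tau_+^2)/(1+\tau_-\tau_+)^2$. Averaging over signs, with $m_0=1$,
$$1-\mathbb Ew=\frac1b\sum_{j=1}^b\sum_{i\ge0}(2i+1)\big(m_i^{j-1}-m_{i+1}^{j-1}\big)\big(m_i^{b-j}-m_{i+1}^{b-j}\big).$$
The terms with $i\ge b^{1/4}$ total at most $C\,\mathbb E|\tau_-\tau_+|^{b^{1/4}}\le Cb^{-a}$, by (17). In the other terms we use (18) and replace the sum over $j$ by an integral, with total error $O(b^{-1/3})$. The integral yields the terms of (5). The tail of (5) is also $O(b^{-c})$, since $\mathcal L(x)\le x/3$. Thus $\mathbb Ew=\Lambda_0(\gamma_*)+O(b^{-c})$.

Keeping the term $i=0$ of (5) exactly, and using $0\le\mathcal L(x)\le x/3$ in the others, gives
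$$\frac2\gamma-e^{-\gamma}\Big(1+\frac2\gamma+\frac\gamma6\Big)\le\Lambda_0(\gamma)\le\frac2\gamma .\tag{25}$$
Since $2.1<\gamma_*\le D\ln b$, we conclude that $\Lambda\sim\Lambda_0(\gamma_*)$ and $0<\Lambda<1$.

For fixed $r$, the quantity $Z(n,n+r)$ is a weakly continuous function of the $r$ laws involved. Near the fixed point it therefore lies between $\frac12\Lambda^r$ and $4\Lambda^r$. Glue such blocks by Lemma 6, and then let $r\to\infty$. This gives
$$\ln q_N(T_c)\sim N\ln\Lambda,\qquad \ln Z(2,n(T))\sim n(T)\ln\Lambda\quad(T\uparrow T_c).\tag{26}$$
The first relation is the finite-size statement in (7).

For $T<T_c$, Lemma 2 shows that $(\ell_n+\ln b)/L_n$ eventually decays geometrically. Choose $n'$ so that its sum over $n\ge n'$ is a sufficiently small constant. Near $T_c$ we can take $n'-n(T)$ bounded independently of $T$. Let $Q'$ be the analogue of $Q_N$ for $N-n'$ generations with bare law $\mu_{n'}$. The proof of Lemma 6 gives $Q'=(\frac12+o(1))Z(n',N)$.

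Take two replicas that agree at the ends of a cell of generation $n+1$. They disagree at a given interior site of one of its chains with probability $\frac12\operatorname{sech}^2(Y_1\pm Y_2)$. Here $Y_1,Y_2$ are the series couplings from that site to the two ends. By (16), the disorder average of the sum over both signs is at most $C(\ell_n+\ln b)/L_n$. Summing over the nested cells gives $\frac12\le Q'\le1$.

Thus $Z(n',N)$ is bounded above and below, uniformly in $N$, and so $q>0$ for all $T<T_c$. Near $T_c$, the parameter $q$ is comparable to $Z(2,n(T))$. Equations (22) and (26) now give the exponent $\beta$. This completes (i) and (ii).

Finally, we locate $T_c$. The initial flat law is moderate at $T_c$. In the continuous case, put $\gamma=2bg(0)T_c$. Continuity of $g$ gives $b(1-m_l)=\gamma h_l(1+o(1))$, uniformly for $h_l\le\ln^2b$, and (17) controls the other $l$. Since $v\sim pV(\gamma_*)$ and $-d\ln V/d\ln\gamma\ge\gamma\ge2/L_0$, we obtain $\gamma\sim\gamma_*$. In the bimodal case $b^{-D}\le y\le L_0$. Then $\tanh y=\tanh^b(1/T_c)$ gives $e^{-2/T_c}=b^{-1+o(1)}$. This completes (iii) and the proof of the Theorem.

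For fixed $d_f>3$, Eq. (6) gives $\gamma_*\sim(d_f-3)\ln b$. Then $\lambda\sim\gamma_*/2$ by (4), and $\Lambda\sim2/\gamma_*$ by (25). Hence $\beta\to1$ and $\nu\sim\ln b/\ln\ln b$. For $d_f=3$ the root $\gamma_*$ does not depend on $b$, and
$$\beta\to\frac{\ln(1/\Lambda_0(\gamma_*))}{\ln\lambda_0(\gamma_*)},\qquad\nu\sim\frac{\ln b}{\ln\lambda_0(\gamma_*)} .$$
Summing the series by hand gives $\gamma_*\approx3.16$, $\lambda_0\approx1.90$ and $\Lambda_0\approx0.54$. These decimals are illustrative and play no part in the proof.

On these lattices the Theorem confirms the interpretation proposed in Ref. [1]: the bare distribution changes the critical temperature and the approach to the fixed point, but not the exponents. The ordering of $T_c$ by kurtosis observed there is not a general rule. Among continuous distributions, $T_c$ is asymptotically proportional to $1/g(0)$, which can be varied independently of the variance and the kurtosis. Our threshold $b_0$ is not explicit, and the exponents are established in the logarithmic sense of (7). The three lattices with $b=2$ simulated in Ref. [1] are not covered by the present argument.

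## REFERENCES

[1] E. Nogueira Jr., S. Coutinho, F. D. Nobre and E. M. F. Curado, Physica A **257**, 365 (1998); cond-mat/9809264.

[2] E. Nogueira Jr., S. Coutinho, F. D. Nobre and E. M. F. Curado, *Universality in short-range Ising spin glasses*, cond-mat/9906121.

[3] E. Gardner, J. Physique **45**, 1755 (1984).

[4] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[5] S. O. Kamphorst (1986), as described in Sec. 1.1 of Ref. [6].

[6] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.

[7] M. Okuyama and M. Ohzeki (2026), as described in Sec. 1.1 of Ref. [6].

[8] B. W. Southern and A. P. Young, J. Phys. C **10**, 2179 (1977).

[9] J.-P. Bouchaud, F. Krzakala and O. C. Martin, *Energy exponents and corrections to scaling in Ising spin glasses*, cond-mat/0212070.

[10] E. Nogueira Jr., S. Coutinho, F. D. Nobre, E. M. F. Curado and J. R. L. de Almeida, Phys. Rev. E **55**, 3934 (1997).

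[11] J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).

## TABLES

| $d_f$ | | Bimodal | Uniform | Gaussian | Exponential |
|---|---|---|---|---|---|
| 3 | $T_c$ | $2/\ln b$ | $5.5/b$ | $4.0/b$ | $2.2/b$ |
| | $\beta$ | 0.96 | 0.96 | 0.96 | 0.96 |
| | $\nu/\ln b$ | 1.56 | 1.56 | 1.56 | 1.56 |
| 4 | $T_c$ | $2/\ln b$ | $\sqrt3\,(\ln b)/b$ | $\sqrt{\pi/2}\,(\ln b)/b$ | $(\ln b)/(\sqrt2\,b)$ |
| | $\beta$ | 1 | 1 | 1 | 1 |
| | $\nu\ln\ln b/\ln b$ | 1 | 1 | 1 | 1 |

TABLE I. Leading behaviour as $b\to\infty$ for the four distributions of unit variance. Decimals are rounded values obtained from Eqs. (4)–(6). The exponents agree exactly across the columns for every $b\ge b_0$.
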